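\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\calX}{\mathcal X}
\newcommand{\gra}{\mathfrak a}
\newcommand{\grd}{\mathfrak d}
\newcommand{\grf}{\mathfrak f}
\newcommand{\grg}{\mathfrak g}
\newcommand{\grl}{\mathfrak l}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Lsymb}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
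\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Counting abelian surfaces]
{On counting abelian surfaces with real Weil number by maximal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd power of a prime $p$. Xue and Yu determined the number
of abelian surfaces over $\F_q$ with Weil number $\sqrt q$. We give a
short proof of their formula for all $p$ and $q$. The surfaces are
described as orbits of unit groups of maximal quaternion orders on two
finite sets of subspaces, and the orbits are counted by Burnside's lemma.
The proof needs no class number of a non-maximal quaternion order and
does not determine any of the unit groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and $q=p^a$ with $a$ odd. We put $\pi=\sqrt q$
and $F=\Q(\sqrt p)$. The Honda--Tate theorem attaches to $\pi$, or
equivalently to its conjugate $-\pi$, an isogeny class of simple
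supersingular abelian surfaces over $\F_q$. We write $\calA_\pi$ for the
set of $\F_q$-isomorphism classes in it.

For even exponents a real Weil number gives supersingular elliptic
curves, whose enumeration goes back to Deuring and Eichler. For odd
exponents the endomorphism rings need not be maximal orders, as
Waterhouse \cite{waterhouse} observed. Xue, Yang and Yu
\cite{xyy:ECNF,xyy:num,xyy:sp} counted the superspecial members of
$\calA_\pi$. Building on this, Xue and Yu \cite[Theorem 4.4]{xy} obtained
an explicit formula for $|\calA_\pi|$.

Their proof sorts the superspecial surfaces into genera and computes the
class number of each genus. When $p\equiv1\pmod4$, two of the three
endomorphism rings do not contain the ring of integers $O_F$. These are
handled by an extension of Eichler's trace formula to arbitrary
$\Z$-orders \cite{xyy:ECNF}. That formula takes as input the CM orders
over $\Z[\sqrt p]$ with extra units, together with their class numbers,
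unit indices and local embedding numbers \cite{xyy:num}. The
non-superspecial surfaces are then counted by studying the reduction of
unit groups modulo $\sqrt p$, with a computer calculation of these groups
for small $p$.

In this paper we prove the same formula (Theorem~\ref{main}) without
these steps. In Section~2 we attach to each surface a canonical
$O_F$-lattice, whose endomorphism ring is a maximal order. The surface is
recovered from a subspace of the reduction of this lattice modulo
$\sqrt p$ and, if $p\equiv1\pmod4$, a subspace of its reduction modulo
$2$. Burnside's lemma then leaves two tasks. One is to count the units of
maximal orders with given trace and norm, which is done in Section~3. The
other is to count the subspaces fixed by a single unit, which is done in
Section~4. In particular, a count of subspaces of $\F_2^4$
(Lemma~\ref{fix2}) replaces all the work on $\Z[\sqrt p]$-orders. The
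outcome is one identity (Proposition~\ref{master}) that covers every
prime, including $2$, $3$ and $5$. Apart from textbook facts on
quaternion algebras and number fields, we use only the description of an
isogeny class by lattices, Eichler's mass formula for maximal orders, and
the class number formulas of Dirichlet and Dedekind.

Several ingredients come from earlier work. The treatment of the prime
$p$ in Lemmas~\ref{dieu} and~\ref{fixp} is a direct proof of the
description found in \cite[Section 4]{xy}, which rests on the
Moret-Bailly family and minimal isogenies \cite{katsura-oort,li-oort}.
Counting units by trace and norm is Eichler's method \cite{eichler}. It
was carried out over real quadratic fields by Vign\'eras
\cite{vigneras:ens}, and the quadratic $O_F$-orders of Section~3 also
appear in \cite[Sections 2--3]{xyy:num}. Comparing ideal classes with
those of a larger order is a standard device; see
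\cite[Section 6]{xyy:sp2} for its use on other isogeny classes. Lin and
Xue \cite{lin-xue} apply Burnside's lemma to a different action to
simplify the proof of K\"orner's type number formula. Our contribution is
the count of fixed subspaces at $2$ and its combination with the count at
$p$ in a single sum over maximal orders.

\section{Isomorphism classes and lattices}

\subsection{}
Fix a member $A_\pi$ of the isogeny class. By \cite{tate}, its Frobenius
endomorphism has characteristic polynomial $(X^2-q)^2$, and
$D:=\End_{\F_q}(A_\pi)\otimes\Q$ is the quaternion $F$-algebra ramified
exactly at the two real places. For each prime $\ell$ put
$F_\ell=F\otimes\Q_\ell$ and $O_{F,\ell}=O_F\otimes\Z_\ell$. For
$\ell\ne p$, the rational Tate module $V_\ell$ of $A_\pi$ is free of rank
two over $F_\ell$. Let $W$ be the ring of Witt vectors of $\F_q$, with
Frobenius $\sigma$, and let $N$ be the rational covariant Dieudonn\'e
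module of $A_\pi$. It has dimension four over $W[1/p]$, and its operators
$\sF,\sV$ commute with $D$ and satisfy
\[ \sF\sV=\sV\sF=p,\qquad \sF^a=\sV^a=\pi. \]
A \emph{Dieudonn\'e lattice} is a $W$-lattice in $N$ stable under $\sF$
and $\sV$. All lattices are understood to have full rank.

Let $\calX$ be the set of families $(M,(T_\ell)_{\ell\ne p})$, where $M$
is a Dieudonn\'e lattice and $T_\ell\subset V_\ell$ is a $\pi$-stable
$\Z_\ell$-lattice, equal to $T_\ell(A_\pi)$ for almost all $\ell$. Such
families classify the quasi-isogenies $A\to A_\pi$ over $\F_q$.
Forgetting the quasi-isogeny gives the standard bijection
\begin{equation}\label{eq:tate}
  \calA_\pi\simeq D^\times\backslash\calX;
\end{equation}
see \cite{waterhouse} or \cite[Section 3]{lip-tsi}.

The operator $\tau:=\sF/\sqrt p$ on $N$ is $\sigma$-linear, and we have
\[ \tau^a=1,\qquad \sF=\sqrt p\,\tau,\qquad \sV=\sqrt p\,\tau^{-1}. \]
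Let $V_p$ be the set of vectors fixed by $\tau$. By Galois descent along
the unramified extension $W/\Z_p$, we have $N=W\otimes_{\Z_p}V_p$, and
$\Lambda\mapsto W\otimes\Lambda$ identifies the $\Z_p$-lattices in $V_p$
with the $\tau$-stable $W$-lattices in $N$. Thus $V_p$ is a plane over
$F_p$ on which $D$ acts, and
$D\otimes\Q_\ell=\End_{F_\ell}(V_\ell)$ for every prime $\ell$, including
$p$.

Let $\calL$ be the set of families $L=(L_\ell)_\ell$, indexed by all
primes, of $O_{F,\ell}$-lattices $L_\ell\subset V_\ell$ with
$L_\ell=T_\ell(A_\pi)$ for almost all $\ell$. For $L\in\calL$ the ring
\[ \calO_L:=\{x\in D\mid xL_\ell\subseteq L_\ell\text{ for all }\ell\} \]
is a maximal order. The finite ideles of $D$ act transitively on $\calL$,
and the stabilizer of $L$ is $\widehat\calO_L^\times$. Hence
$D^\times\backslash\calL$ is the set of right ideal classes of a maximal
order, and the $\calO_L$ are their left orders. Sums and unions over
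$[L]$ will run over this finite set.

\subsection{}
We first consider the prime $p$, where $O_{F,p}=\Z_p[\sqrt p]$. For an
$O_{F,p}$-lattice $\Lambda\subset V_p$, let $\calP(\Lambda)$ be the set
whose elements are the plane
$\F_q\otimes_{\F_p}(\Lambda/\sqrt p\Lambda)$ itself and the $q-p$ lines
in it that are not defined over $\F_p$.

\begin{lemma}\label{dieu}
Sending $(\Lambda,\xi)$ to the preimage of $\xi$ in $W\otimes\Lambda$
gives a bijection from the pairs with $\xi\in\calP(\Lambda)$ to the
Dieudonn\'e lattices.
\end{lemma}

\begin{proof}
Put $\wt M=W\otimes\Lambda$. The preimage $M$ of $\xi$ is a Dieudonn\'e
lattice because $\sF\wt M=\sV\wt M=\sqrt p\wt M\subset M$. It determines
the pair because $M+\tau M=\wt M$.

Conversely, let $M$ be any Dieudonn\'e lattice. The operator $\tau$
preserves covolumes, having finite order, so $\sF M$ and $\sV M$ have
colength $2$ in $M$. Consider the Dieudonn\'e lattice
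$M_1=\sF M+\sV M$. Since $\sF^a=\sV^a$, the operator $\sF$ is nilpotent
on the $\F_q$-plane $M/\sV M$. Hence $M_1\ne M$ and
$\sF^2M\subseteq\sV M$. By symmetry $\sV^2M\subseteq\sF M$. We claim that
\[ \sF M_1=\sV M_1. \]
If $\sF M=\sV M$, both sides equal $pM$. Otherwise $M_1$ has colength $1$
in $M$, and $\sF M\cap\sV M$ has colength $3$. This intersection contains
$\sF M_1$ and $\sV M_1$, which also have colength $3$, and the claim
follows.

The claim says that $\tau^2M_1=M_1$. As $a$ is odd, $\tau M_1=M_1$. Thus
$\wt M:=\sF^{-1}M_1$ is $\tau$-stable, and
\[ \sqrt p\wt M=M_1\subsetneq M\subseteq\wt M. \]
So $\wt M=W\otimes\Lambda$ for an $O_{F,p}$-lattice $\Lambda$, and
$\xi=M/M_1$ is a nonzero subspace of $\wt M/\sqrt p\wt M$. If $\xi$ is
defined over $\F_p$, then $\tau M=M$, so $M_1=\sqrt pM$ and $M=\wt M$.
Therefore $\xi\in\calP(\Lambda)$.
\end{proof}

\subsection{}
For $\ell\ne p$ we have $\Z_\ell[\pi]=\Z_\ell[\sqrt p]$. This ring is
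$O_{F,\ell}$ unless $\ell=2$ and $p\equiv1\pmod4$. In that case
$\Z[\sqrt p]=\Z+2O_F$. So a $\Z_2$-lattice $T_2\subset V_2$ is
$\pi$-stable exactly when it contains $2L_2$, where $L_2=O_FT_2$.

For $L\in\calL$, put $\calP(L)=\calP(L_p)$. If $p\equiv1\pmod4$, put
\[ \calQ(L):=\{\text{$\F_2$-subspaces } U\subseteq L_2/2L_2\mid
   O_FU=L_2/2L_2\}, \]
and otherwise let $\calQ(L)$ be a single point. We have identified
$\calX$ with the set of triples $(L,\xi,U)$, where $L\in\calL$,
$\xi\in\calP(L)$ and $U\in\calQ(L)$. The identification commutes with
$D^\times$, and the stabilizer of $L$ in $D^\times$ is $\calO_L^\times$.
With \eqref{eq:tate} this proves the following.

\begin{prop}\label{orbits}
There is a bijection
\[ \calA_\pi\simeq\coprod_{[L]}\
   \calO_L^\times\backslash\bigl(\calP(L)\times\calQ(L)\bigr). \]
\end{prop}

\section{Eichler's formulas for units in maximal orders}

\subsection{}
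We write $h(\cdot)$ for the class number of a number field or of an order
in it, and $h(\sqrt d)$ for $h(\Q(\sqrt d))$. The index
$w_L:=[\calO_L^\times:O_F^\times]$ is finite. Eichler's mass formula
\cite[Corollaire V.2.3]{vigneras} for the algebra $D$ reads
\begin{equation}\label{eq:mass}
  \sum_{[L]}\frac1{w_L}=h(F)\,\frac{\zeta_F(-1)}2.
\end{equation}

Let $\eps>1$ be the fundamental unit of $F$. We recall that $\eps$ has
norm $1$ if and only if $p\equiv3\pmod4$, and that in this case
\[ 2\eps=\theta^2\quad\text{for some }\theta\in O_F. \]
Indeed, if $\eps$ has norm $1$, then
$(1+\eps)^2=\eps(2+\operatorname{Tr}_{F/\Q}\eps)$, so $d\eps$ is a square
for some square-free integer $d>0$. Every prime factor of $d$ ramifies in
$F$, and $d\ne1,p$ since $\eps$ is not a square. Hence $p\equiv3\pmod4$
and $d\in\{2,2p\}$. Conversely, if $p\equiv3\pmod4$, then $x^2-py^2=-1$
has no solution modulo $p$.

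The totally positive units modulo squares are therefore represented by
$n=1$ and, if $p\equiv3\pmod4$, by $n=\eps$. Let $\calT$ be the set of
pairs $(t,n)$, with $n$ one of these representatives and $t\in O_F$, for
which $4n-t^2$ is totally positive. We say that $u\in D$ has \emph{type}
$(t,n)$ if it has reduced trace $t$ and reduced norm $n$. Every element
of $\calO_L$ with type in $\calT$ is a noncentral unit. Since $D$ is
totally definite, each nontrivial class in $\calO_L^\times/O_F^\times$
has exactly two representatives $\pm u$ with type in $\calT$.

Fix $(t,n)\in\calT$, and let $K=F(\gamma)$ be the CM field with
$\gamma^2-t\gamma+n=0$. The $O_F$-orders of $K$ are the rings
$B_\grg=O_F+\grg O_K$, for nonzero ideals $\grg\subseteq O_F$. Define
$\grf$ by $O_F[\gamma]=B_\grf$. In terms of the relative discriminant,
\begin{equation}\label{eq:cond}
  (4n-t^2)O_F=\grf^2\,\grd_{K/F}.
\end{equation}
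For a fractional ideal $\gra$ of $F$ we set
\[ m(K):=\frac{h(K)}{h(F)\,[O_K^\times:O_F^\times]},\qquad
   s(\gra):=\sum_{\gra\subseteq\grg\subseteq O_F}\Nm\grg
   \prod_{\grl\mid\grg}\Bigl(1-\frac{\chi_K(\grl)}{\Nm\grl}\Bigr). \]
Here $\Nm$ is the absolute norm, and $\chi_K(\grl)$ is $1$, $-1$ or $0$
when the prime $\grl$ is split, inert or ramified in $K$, respectively.
Note that $s(\gra)=0$ if $\gra$ is not integral.

The next lemma is a case of Eichler's embedding formula
\cite[Th\'eor\`eme III.5.11]{vigneras}. It has a short proof because $D$
splits at every finite place.

\begin{lemma}\label{eichler}
For every nonzero $b\in O_F$,
\[ \sum_{[L]}\frac1{w_L}\,
   \bigl|\{u\in O_F+b\calO_L\mid u\text{ has type }(t,n)\}\bigr|
   =h(F)\,m(K)\,s(b^{-1}\grf). \]
\end{lemma}

\begin{proof}
The CM field $K$ embeds in $D$, and we fix an embedding. By the
Skolem--Noether theorem the elements of type $(t,n)$ are the conjugates
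of $\gamma$, whose centralizer in $D^\times$ is $K^\times$. So the
$D^\times$-orbits of the pairs $(L,u)$ being counted correspond to the
$K^\times$-orbits of those $L\in\calL$ with $\gamma\in O_F+b\calO_L$.
Write $K\cap\calO_L=B_\grg$. The condition on $L$ says that
$\gamma\in O_F+bB_\grg=B_{b\grg}$, that is, $b\grg\mid\grf$. The element
$\gamma$ has $w_L/[B_\grg^\times:O_F^\times]$ conjugates under
$\calO_L^\times$, so the orbit of $L$ contributes
$1/[B_\grg^\times:O_F^\times]$ to the sum.

Each $V_\ell$ is free of rank one over $K\otimes\Q_\ell$. Choose
generators that, for almost all $\ell$, generate $T_\ell(A_\pi)$ over
$O_K\otimes\Z_\ell$. This identifies $\calL$ with the set of
$O_F$-lattices in $K$. As $K/F$ is quadratic, the lattices with
multiplier ring $B_\grg$ are the invertible $B_\grg$-ideals, and they
form $h(B_\grg)$ orbits under $K^\times$. Dedekind's formula
\cite[Theorem I.12.12]{neukirch} states that
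\[ \frac{h(B_\grg)}{[B_\grg^\times:O_F^\times]}
   =\frac{h(K)}{[O_K^\times:O_F^\times]}\cdot
    \frac{|(O_K/\grg O_K)^\times|}{|(O_F/\grg)^\times|}. \]
The last fraction is the term of $s$ indexed by $\grg$. Summing over
$\grg$ gives the lemma.
\end{proof}

\subsection{}
We now list the values of $m(K)$ and $s(\grf)$. If $K$ is abelian over
$\Q$, the analytic class number formula \cite[Theorem 4.17]{washington}
says that
\[ \frac{h(K)}{h(F)}=2\,[O_K^\times:O_F^\times]
   \prod_{\psi\text{ odd}}\Bigl(-\frac12B_{1,\psi}\Bigr), \]
where $\psi$ runs over the odd Dirichlet characters of $K$. The unit
index thus cancels in $m(K)$. For the character of an imaginary quadratic
field $E$ one has $-\frac12B_{1,\psi}=h(E)/|O_E^\times|$. For the two odd
characters modulo $5$ one has $B_{1,\psi}=(-3\pm i)/5$. Writing
$K_j=F(\sqrt{-j})$, we obtain
\begin{equation}\label{eq:m}
\begin{gathered}
  m(K_1)=\frac{h(\sqrt{-p})}4\quad\text{and}\quad
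  m(K_3)=\frac{h(\sqrt{-3p})}6\quad(p\ne3),\\
  m(K_2)=\frac{h(\sqrt{-2p})}2\quad(p\ne2),\qquad
  m(K_1)=\frac1{12}\quad(p=3),\qquad
  m(\Q(\zeta_5))=\frac15.
\end{gathered}
\end{equation}

\begin{lemma}\label{table}
The members of $\calT$ and their invariants are as follows. Congruences
are modulo $4$, and each row applies to every prime satisfying its
condition.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
 p&(t,n)&4n-t^2&K&\grf&s(\grf)\\ \hline
 p\ne3&(\pm1,1)&3&K_3&(1)&1\\
 p\equiv1&(0,1)&4&K_1&(1)&1\\
 p\equiv3&(0,1)&4&K_1&(\theta)^2&7-3\Lsymb2p\\
 p\equiv3&(\pm\theta,\eps)&\theta^2&K_1&(\theta)&3-\Lsymb2p\\
 p\equiv3&(0,\eps)&2\theta^2&K_2&(1)&1\\ \hline
 p=2&(0,1)&4&K_1&(\sqrt2)&3\\
 p=2&(\pm\sqrt2,1)&2&K_1&(1)&1\\
 p=3&(\pm1,1)&3&K_1&(\sqrt3)&5\\
 p=3&(\pm\sqrt3,1),\ (\pm\eps,\eps),\ (\pm1,\eps)&1,\ 1,\ \eps^2&K_1&(1)&1\\
 p=5&(\frac{\pm1\pm\sqrt5}2,1)&\frac{5\pm\sqrt5}2&\Q(\zeta_5)&(1)&1
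\end{array}
\]
\end{lemma}

\begin{proof}
By Kronecker's theorem, an element of $O_F$ with both conjugates in
$[-2,2]$ has the form $\zeta+\zeta^{-1}$ for a root of unity $\zeta$. So
it is one of
\[ 0,\quad\pm1,\quad\pm2,\quad\pm\sqrt2,\quad\pm\sqrt3,\quad
   (\pm1\pm\sqrt5)/2. \]
For $n=1$ we apply this to $t$. For $n=\eps$ we apply it to $t^2/\eps-2$.
Then either $t^2/\eps\in\{0,1,2,3\}$, or $p=3$ and
$t^2/\eps=2\pm\sqrt3=\eps^{\pm1}$. The values $1$ and $3$ are impossible,
since $2\eps$ is a square in $F$ while $2$ and $6$ are not. This gives
the list of pairs and the fields $K$.

In the last row $O_F[\gamma]=\Z[\zeta_5]$ is maximal. In the other rows
$K$ is biquadratic. Its discriminant is $d_Fd_1d_2$, the product of the
discriminants of its quadratic subfields, so
$\Nm\grd_{K/F}=d_1d_2/d_F$. This number is $9$ in the row with $K_3$ and
$16$ in the row with $K_2$. For $K_1$ it is $16$, $1$ or $4$ when
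$p\equiv1$, $p\equiv3$ or $p=2$, respectively. Now \eqref{eq:cond} gives
$\Nm\grf$. In each case this norm is $1$ or a power of a prime ramified
in $F$, so it determines $\grf$.

Finally we evaluate $s(\grf)$ when $\grf\ne(1)$, so that $K=K_1$. If
$p\equiv3$, the prime $(\theta)$ has norm $2$ and decomposes in $K_1$ as
$2$ does in $\Q(\sqrt{-p})$. Hence the ideals $(1)$, $(\theta)$,
$(\theta)^2$ contribute $1$, $2-\Lsymb2p$, $4-2\Lsymb2p$ to $s$. If
$p=2$, then $(\sqrt2)$ ramifies in $K_1$ and $s(\grf)=1+2$. If $p=3$,
then $(\sqrt3)$ is inert in $K_1$ and $s((\sqrt3))=1+4$.
\end{proof}

\section{The number of abelian surfaces in the isogeny class}

We count the orbits in Proposition~\ref{orbits} through fixed points.
Write $S^g$ for the set of points of $S$ fixed by $g$.

\begin{lemma}\label{fixp}
Let $u\in\calO_L^\times$. Then $|\calP(L)^u|=q-p+1$ if
$u\in O_F+\sqrt p\,\calO_L$, and $|\calP(L)^u|=1$ otherwise.
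\end{lemma}

\begin{proof}
The condition says that $u$ acts on $L_p/\sqrt pL_p\simeq\F_p^2$ as a
scalar, and then $u$ fixes every subspace. Suppose that the action is not
scalar. An eigenvalue in $\F_q$ lies in $\F_q\cap\F_{p^2}=\F_p$, so its
eigenline is defined over $\F_p$. Thus the whole plane is the only fixed
member of $\calP(L)$.
\end{proof}

The group $O_F^\times$ acts trivially on $\calP(L)$, and its subgroup
$\Z[\sqrt p]^\times$ acts trivially on $\calQ(L)$. Put
\[ C:=O_F^\times/\Z[\sqrt p]^\times,\qquad
   \phi(u):=\frac1{|C|}\sum_{c\in C}|\calQ(L)^{cu}|
   \quad(u\in\calO_L^\times). \]
Then $\phi(u)=1$ for all $u$ unless $p\equiv1\pmod4$. For
$p\equiv1\pmod4$ we use the constants\footnote{The definition of
$\varpi_p$ in Section~3 of the arXiv version of \cite{xy} has a misprint:
$\Q(\sqrt{-p})$ should read $\Q(\sqrt p)$.}
\[ \varpi_p:=\frac3{[O_F^\times:\Z[\sqrt p]^\times]},\qquad
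   \beta_p:=\varpi_p\Bigl(2-\Lsymb2p\Bigr). \]

\begin{lemma}\label{fix2}
Suppose that $p\equiv1\pmod4$. Then $\phi(1)=1+5\beta_p$. If
$u\in\calO_L$ has type $(t,1)\in\calT$, then
\[ \phi(u)=\begin{cases}
  1+\beta_p&\text{if }t=0,\\
  4&\text{if }t=\pm1,\\
  1&\text{if $p=5$ and }t=(\pm1\pm\sqrt5)/2.
\end{cases} \]
\end{lemma}

\begin{proof}
Put $k=O_F/2O_F$ and $\ol L=L_2/2L_2\simeq k^2$. The ring $k$ is
$\F_2\times\F_2$ if $\Lsymb2p=1$, and $\F_4$ otherwise. Since
$\Z[\sqrt p]=\Z+2O_F$, the group $C$ embeds in $k^\times$, and
$\beta_p=3|k^\times|/|C|$. Let $r(g)$ be the number of $g$-stable
$\F_2$-subspaces $U\ne\ol L$ that generate $\ol L$ over $k$. Then
\[ \phi(u)=1+\frac1{|C|}\sum_{c\in C}r(cu). \]
From now on $c$ denotes a nontrivial element of $C$, if there is one. In
that case $c^3=1$ and $k=\F_4=\F_2[c]$, so $r(c)=0$. If $u$ has type
$(t,1)$, then $O_F[u]$ is a maximal order by Lemma~\ref{table}. Hence
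$L_2$ is free of rank one over $O_{F,2}[u]$, and
\[ \ol L\simeq k[X]/(X^2+tX+1),\qquad\text{with $u$ acting as $X$.} \]

(i) \emph{The identity.} A generating subspace has dimension at least
$2$. The generating planes are the $\F_2$-spans of $k$-bases. Their
number is $|\GL_2(k)|/|\GL_2(\F_2)|$, which is $6$ for
$k=\F_2\times\F_2$ and $30$ for $k=\F_4$. Among the $15$ hyperplanes,
those that fail to generate are the $k$-submodules, and there are $6$ or
$0$ of them, respectively. So $r(1)$ is $15$ or $45$, that is,
$r(1)=15|k^\times|$. This gives $\phi(1)=1+5\beta_p$.

(ii) \emph{The case $t=0$.} On $\ol L$ we have $(cu)^4=c$, so $r(cu)=0$.
Write $\ol L=k\oplus ke$, where $e=X+1$ and $e^2=0$. Let $U$ be counted
by $r(u)$, and let $U_0$ be its projection to $k$. Then
$U\supseteq eU=U_0e$. So $U_0\ne k$, as otherwise $U=\ol L$. Since $U_0$
generates $k$, it follows that $U_0=\F_2x$ with $x\in k^\times$. Thus
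$U/\F_2xe$ is a subspace of the plane $(\F_2x+ke)/\F_2xe$ that is not
contained in the line $ke/\F_2xe$. For each $x$ there are three such
subspaces. Each gives an $e$-stable $U$ containing a $k$-basis of the
form $x+ye,\ xe$. Hence $r(u)=3|k^\times|$ and $\phi(u)=1+\beta_p$.

(iii) \emph{The case $t=\pm1$.} Here $u$ generates a field $\F_4$ of
endomorphisms of $\ol L$, and
$\ol L\simeq k\otimes_{\F_2}\F_4\simeq\F_4\times\F_4$ as an algebra over
this field. The proper nonzero $u$-stable subspaces are its five
$\F_4$-lines. The $k$-span of such a line is the ideal it generates,
which is all of $\ol L$ except for the two factors. So $r(u)=3$.

The $k$-linear map $g=cu$ has eigenvalues $1$ and $c^2$. Let $\ol L_1$
and $\ol L_2$ be the corresponding eigenlines. The projection onto
$\ol L_1$ is $1+g+g^2$, so a $g$-stable subspace $U$ is the sum of its
intersections with $\ol L_1$ and $\ol L_2$. It generates $\ol L$ exactly
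when both are nonzero, and then it contains $\ol L_2$ because
$\F_2[c^2]=k$. If $U\ne\ol L$, then $U\cap\ol L_1$ is any one of the
three $\F_2$-lines in $\ol L_1$. So $r(cu)=3$ as well, and $\phi(u)=4$.

(iv) \emph{The remaining case, with $p=5$.} On $\ol L$ the element $u$
satisfies $X^4+X^3+X^2+X+1$, which is irreducible over $\F_2$. So
$r(u)=0$. Also $r(cu)=0$, since $(cu)^6=u$ on $\ol L$. Hence $\phi(u)=1$.
\end{proof}

For every $p$, then, the value of $\phi$ on a unit of type
$(t,n)\in\calT$ depends only on $t$. We denote it by $\phi_t$.

\begin{prop}\label{master}
With $K$ and $\grf$ attached to $(t,n)$ as in Section~3, we have
\[ \frac{|\calA_\pi|}{h(F)}=(q-p+1)\,\phi(1)\,\frac{\zeta_F(-1)}2
   +\frac12\sum_{(t,n)\in\calT}\phi_t\,m(K)
   \Bigl(s(\grf)+(q-p)\,s(\grf/\sqrt p)\Bigr). \]
\end{prop}

\begin{proof}
Apply Burnside's lemma to the group $\calO_L^\times/\Z[\sqrt p]^\times$,
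which has order $|C|\,w_L$. Proposition~\ref{orbits} gives
\[ |\calA_\pi|=\sum_{[L]}\frac1{w_L}
   \sum_{u\in\calO_L^\times/O_F^\times}|\calP(L)^u|\,\phi(u). \]
By \eqref{eq:mass}, the terms with $u=1$ give the first summand. The sum
over the other classes is half the sum over the elements of $\calO_L$
with type in $\calT$. By Lemma~\ref{fixp}, each such element has weight
$\phi_t$, with an additional weight $(q-p)\phi_t$ if it lies in
$O_F+\sqrt p\,\calO_L$. Now apply Lemma~\ref{eichler} with $b=1$ and
$b=\sqrt p$.
\end{proof}

\begin{theorem}[{Xue and Yu \cite[Theorem 4.4]{xy}}]\label{main}
Let $q$ be an odd power of a prime $p$, and let $\pi=\sqrt q$.

{\rm (1)} If $p=2$, then $|\calA_\pi|=1+(q-2)/6$.

{\rm (2)} If $p=3$, then $|\calA_\pi|=2+(q-3)/6$.

{\rm (3)} If $p=5$, then $|\calA_\pi|=3+4(q-5)/15$.

{\rm (4)} If $p>5$ and $p\equiv3\pmod4$, then
\begin{multline*}
 |\calA_\pi|=h(\sqrt p)\biggl[(q-p+1)\frac{\zeta_F(-1)}2
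 +\Bigl(\frac{13}8-\frac58\Lsymb2p\Bigr)h(\sqrt{-p})\\
 +\frac{h(\sqrt{-2p})}4+\frac{h(\sqrt{-3p})}6\biggr].
\end{multline*}
If $p>5$ and $p\equiv1\pmod4$, then
\begin{multline*}
 |\calA_\pi|=h(\sqrt p)\biggl[(q-p+1)(1+5\beta_p)\frac{\zeta_F(-1)}2\\
 +(1+\beta_p)\frac{h(\sqrt{-p})}8+\frac{2h(\sqrt{-3p})}3\biggr].
\end{multline*}
\end{theorem}

\begin{proof}
We substitute \eqref{eq:m} and Lemmas~\ref{table} and~\ref{fix2} into
Proposition~\ref{master}. The number $s(\grf/\sqrt p)$ is $1$ in the two
rows of the table with $\grf=(\sqrt p)$, where $p=2$ or $3$. It is $0$ in
all other rows.

(4) If $p\equiv3\pmod4$, then $\phi=1$, and the half-sum over $\calT$ is
\[ \Bigl(7-3\Lsymb2p+2\Bigl(3-\Lsymb2p\Bigr)\Bigr)\frac{h(\sqrt{-p})}8
   +\frac{h(\sqrt{-2p})}4+\frac{h(\sqrt{-3p})}6. \]
If $p\equiv1\pmod4$, then $\phi(1)=1+5\beta_p$, and the half-sum is
\[ (1+\beta_p)\frac{h(\sqrt{-p})}8+4\cdot\frac{h(\sqrt{-3p})}6. \]
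Both formulas follow.

(1)--(3) For $p=2,3,5$ we have $h(F)=1$ and
$\zeta_F(-1)=\frac1{12},\frac16,\frac1{30}$, respectively \cite{zagier}.
Also $h(\sqrt{-2})=1$ and $h(\sqrt{-5})=h(\sqrt{-6})=h(\sqrt{-15})=2$.
For $p=5$ the unit $(1+\sqrt5)/2$ is not in $\Z[\sqrt5]$, so $|C|=3$ and
$\beta_5=3$. Grouping the terms by the field $K$, we find that
$|\calA_\pi|$ equals
\begin{align*}
 \frac{q-1}{24}+\frac{(3+q-2)+2}8+\frac13
   &=1+\frac{q-2}6&&(p=2),\\
 \frac{q-2}{12}+\frac{10+2\cdot4+2(5+q-3)+6}{24}+\frac12
   &=2+\frac{q-3}6&&(p=3),\\
 \frac{16(q-4)}{60}+1+\frac43+\frac25
   &=3+\frac{4(q-5)}{15}&&(p=5).
\end{align*}
This completes the proof.
\end{proof}

\end{document}
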